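\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{Random $H$-free graphs need not obey a first-order limit law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $H$-free if it has no subgraph isomorphic to $H$. The $H$-free graphs obey a limit law if, for every first-order sentence, the proportion of labelled $n$-vertex $H$-free graphs that satisfy it converges as $n\to\infty$. Kolaitis, Pr\"omel and Rothschild proved such a law when $H$ is complete, and Koponen proved one when $H$ is complete multipartite with a part of size one. We show that the limit law fails in general. For every $p\ge2$ we give an explicit graph $H$ of chromatic number $p+1$ and a sentence for which this proportion has lower limit $0$ and upper limit $1$, even along every arithmetic progression. For the same $H$, it is undecidable whether a given sentence holds in almost every $H$-free graph. The smallest of our examples is planar and has nine vertices.
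\end{abstract}
\noindent\textbf{Keywords:} forbidden subgraph; typical structure; product graph; limit law.

\section{Introduction}

Graphs are finite and simple, and subgraphs need not be induced. Let $\Forb_n(H)$ be the set of graphs on $[n]=\{1,\ldots,n\}$ with no subgraph isomorphic to $H$, and let $G_n(H)$ be a uniformly random member of it. A property holds for \emph{almost every} $H$-free graph if $G_n(H)$ has it with probability tending to $1$. We denote the path on $k$ vertices by $P_k$, the edgeless graph on $k$ vertices by $\overline K_k$, and the complete $p$-partite graph with parts of sizes $n_1,\ldots,n_p$ by $K_p(n_1,\ldots,n_p)$.

A \emph{first-order sentence} is built from adjacency, equality, Boolean connectives and quantifiers over vertices. The $H$-free graphs obey a \emph{limit law} if $\Prob(G_n(H)\models\varphi)$ converges for every such sentence $\varphi$. They obey a \emph{zero--one law} if, in addition, every limit is $0$ or $1$.

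The zero--one law for the class of all graphs is due to Glebskii, Kogan, Liogon'kii and Talanov \cite{GKLT} and to Fagin \cite{Fagin}. Erd\H{o}s, Kleitman and Rothschild \cite{EKR} showed that almost every triangle-free graph is bipartite. In 1987, Kolaitis, Pr\"omel and Rothschild \cite{KPR} brought these two lines of work together.

\begin{theorem}[Kolaitis--Pr\"omel--Rothschild]
Let $p\ge2$. Almost every $K_{p+1}$-free graph is $p$-partite, and the $K_{p+1}$-free graphs obey a zero--one law.
\end{theorem}

Pr\"omel and Steger \cite{PS} extended the first assertion to every $(p+1)$-chromatic graph with a colour-critical edge, and the second assertion carries over with it. Hundack, Pr\"omel and Steger \cite{HPS} studied forbidden graphs with a colour-critical vertex. Using their work, Koponen \cite{Koponen} obtained the following result.

\begin{theorem}[Koponen]
Let $p\ge2$ and $1\le s_1\le\cdots\le s_p$. The $K_{p+1}(1,s_1,\ldots,s_p)$-free graphs obey a limit law.
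\end{theorem}

These theorems raise the question whether the $H$-free graphs obey a limit law for \emph{every} graph $H$. As far as we know, it has remained open. We give a negative answer for every chromatic number at least three.

\subsection{Typical structure and product graphs}

We write $\sqcup$ for disjoint union. The \emph{product} $J_1\otimes\cdots\otimes J_p$ consists of disjoint copies of $J_1,\ldots,J_p$, any two of which are completely joined. If $\chi(H)=p+1\ge3$, the \emph{decomposition family} $\calM(H)$ is the family of minimal graphs $M$ such that $H\subseteq(M\sqcup\overline K_t)\otimes K_{p-1}(t,\ldots,t)$ for some $t$. Our starting point is the main theorem of \cite{BBS09}.

\begin{theorem}[Balogh--Bollob\'as--Simonovits]\label{thm:BBS}
Let $\chi(H)=p+1\ge3$. There is a constant $h_0$ such that almost every $H$-free graph $G$ has a vertex partition $Z,U_1,\ldots,U_p$ in which $|Z|\le h_0$ and no $G[U_i]$ contains a member of $\calM(H)$.
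\end{theorem}

This description is too coarse for questions of logic. It allows exceptional vertices, and it does not say how the graphs $G[U_i]$ restrict one another or the edges between them. An exact description is known for the octahedron. Balogh, Bollob\'as and Simonovits \cite{BBS11} proved that almost every $K_3(2,2,2)$-free graph splits into a $C_4$-free part and a $P_3$-free part.

In the extremal setting, the interaction between the parts was recently analysed by Xu \cite{Xu}, following an idea of Simonovits. A \emph{placement} of $H$ is the list of subgraphs induced by an ordered partition of $V(H)$ into $p$ possibly empty sets. A product is $H$-free precisely when, for each placement, some factor avoids the piece assigned to it. A choice of such a factor for every placement is a \emph{forbidden scheme}. Xu proved that if the Tur\'an number $\ex(n,\calM(H))$ is $n^{\alpha+o(1)}$ with $1<\alpha<2$, then the best forbidden scheme determines $\ex(n,H)$ up to an error $o(\ex(n,\calM(H)))$.

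The main step in that proof \cite[Lemma~11]{Xu} is a dichotomy. A piece of a placement can either be destroyed cheaply, or it has a large packing in its part. Large packings of all the pieces produce a copy of $H$ unless many edges between the parts are missing. We use the same dichotomy for counting, with a loss in the number of choices for those edges in place of the number of missing edges.

For $p\ge2$, put
\[
 M=P_4\sqcup P_3,\qquad
 H_p=M\otimes\underbrace{\overline K_2\otimes\cdots\otimes\overline K_2}_{p-1}.
\]
The graph $H_p$ is connected, has $2p+5$ vertices and has chromatic number $p+1$. The graph $H_2$ is planar, since it lies in the bipyramid over a $7$-cycle. Our first result says that a single forbidden scheme accounts for almost all $H_p$-free graphs.

\begin{theorem}\label{thm:structure}
Let $p\ge2$. Almost every $H_p$-free graph $G$ on $[n]$ has a vertex partition $V_1,\ldots,V_p$, with $\bigl||V_i|-n/p\bigr|\le n^{2/3}$ for all $i$, such that $G[V_1]$ is $P_4$-free and $G[V_2],\ldots,G[V_p]$ are $P_3$-free. Conversely, every graph with such a partition is $H_p$-free.
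\end{theorem}

\subsection{Limit laws and the main theorem}

Every component of a $P_4$-free graph is a star or a triangle, and a random $P_4$-free graph has many stars of logarithmic order. A first-order sentence can compare the number of subsets of the leaves of such a star with the size of another part. The outcome depends on the position of $n/\ln n$ between consecutive powers of two. For $n\ge2$, define an integer $w(n)$ and a real number $\theta(n)$ by
\begin{equation}\label{eq:theta}
 \frac{n}{p\ln n}=\theta(n)\,2^{w(n)},\qquad 1\le\theta(n)<2.
\end{equation}

\begin{theorem}\label{thm:main}
For every $p\ge2$ there is a first-order sentence $\varphi$ such that
\[
 \Prob\bigl(G_n(H_p)\models\varphi\bigr)\longrightarrow
 \begin{cases}
  1&\text{as $n\to\infty$ with $1.1\le\theta(n)\le1.2$},\\
  0&\text{as $n\to\infty$ with $1.6\le\theta(n)\le1.9$}.
 \end{cases}
\]
In particular, the $H_p$-free graphs do not obey a limit law.
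\end{theorem}

Both sets of values of $n$ contain arbitrarily long intervals. Hence convergence cannot be restored by restricting $n$ to a residue class. The same graphs also give an undecidability result.

\begin{theorem}\label{thm:undecidable}
Let $p\ge2$. No algorithm accepts every first-order sentence that holds in almost every $H_p$-free graph and rejects every first-order sentence that holds in no $H_p$-free graph.
\end{theorem}

Failure of convergence is known in other models, notably for sparse binomial random graphs by the work of Shelah and Spencer \cite{SS}. The closest result to ours is due to M\"uller and Noy \cite{MN}, who disproved the limit law for random perfect graphs, a class defined by forbidden \emph{induced} subgraphs. We take from them the idea of using blocks of logarithmic size, joined at random to another part, to code subsets and finite graphs. Their blocks are cliques. Theorem~\ref{thm:structure} shows that one forbidden subgraph can force such blocks in the form of stars. Our results do not address bipartite $H$.

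Section~2 contains lemmas on placements and on $P_4$-free graphs. In Section~3 we prove Theorem~\ref{thm:structure}, replace $G_n(H_p)$ by a model with independent edges between the parts, and use that model to prove Theorems~\ref{thm:main} and~\ref{thm:undecidable}.

\section{Preliminaries}

From now on $p\ge2$ is fixed, $H=H_p$, and $n$ is large. Implied constants may depend on $p$ and on other fixed parameters. The abbreviation \emph{whp} means with probability tending to $1$. Given disjoint vertex sets, a \emph{cross pair} is a pair of vertices from two different sets.

We use two placements of $H$. The first is the one in its definition. The second is obtained by moving an end of the $P_4$ into the second factor. They give
\begin{align}
 H&\subseteq M\otimes\overline K_2\otimes\overline K_2\otimes\cdots\otimes\overline K_2,\label{eq:first}\\
 H&\subseteq(P_3\sqcup P_3)\otimes P_3\otimes\overline K_2\otimes\cdots\otimes\overline K_2,\label{eq:second}
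\end{align}
with $p$ factors in each product. The next lemma verifies the forbidden scheme of Theorem~\ref{thm:structure}.

\begin{lemma}\label{lem:scheme}
If $J_1$ is $P_4$-free and $J_2,\ldots,J_p$ are $P_3$-free, then $J_1\otimes\cdots\otimes J_p$ is $H$-free.
\end{lemma}

\begin{proof}
Let $K=V(H)\setminus V(M)$, so $|K|=2p-2$. A vertex of $K$ has exactly one nonneighbour in $H$, and this nonneighbour lies in $K$. Hence any three vertices, at least one of which is in $K$, span a $P_3$. Any four vertices, at least two of which are in $K$, span a $C_4$.

Let $W_1,\ldots,W_p$ be a partition of $V(H)$ with $H[W_i]$ being $P_3$-free for $i\ge2$. We must find a $P_4$ in $H[W_1]$. For $i\ge2$ we have $|W_i|\le2$ if $W_i$ meets $K$. Otherwise $|W_i|\le5$, since $W_i$ misses a vertex in each component of $M$. Let $j$ be the number of $i\ge2$ with $W_i\cap K=\emptyset$. Then $|W_1\cap K|\ge2j$.

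If $j\ge2$, then $W_1$ spans a $C_4$. If $j=1$, then $|W_1|\ge(2p+5)-5-2(p-2)=4$, and again $W_1$ spans a $C_4$. If $j=0$, then $|W_1|\ge7$, and we may assume $|W_1\cap K|\le1$. Either $W_1=V(M)$, or $W_1$ contains a vertex of $K$ and six vertices of $M$, among which there is an edge. In both cases $W_1$ spans a $P_4$.
\end{proof}

The following lemma is our counting version of the packing step in \cite[Lemma~11]{Xu}.

\begin{lemma}\label{lem:packing}
Let $W_1,\ldots,W_p$ be disjoint sets, and make each cross pair an edge independently with probability $1/2$. For each $i$, let $\calA_i$ be a fixed family of disjoint subsets of $W_i$, each of size at most $6$. Let $a\ge b\ge1$ be integers. Suppose that one family has at least $b$ members and all the others have at least $a$ members. Then, with probability at least $1-e^{-cab}$, there are sets $A_i\in\calA_i$, $i\in[p]$, any two of which are completely joined. Here $c>0$ depends only on $p$.
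\end{lemma}

\begin{proof}
By symmetry, let $\calA_1$ be the family with at least $b$ members. Number the members of each family from $0$. For integers $0\le x<a/2$ and $0\le y<b/(2p)$, select member $y$ of $\calA_1$ and member $x+(i-2)y$ of $\calA_i$ for $i\ge2$. This gives at least $ab/(4p)$ selections.

Any two of the $p$ indices determine $(x,y)$, so different selections have no cross pair in common. The selections are therefore completely joined independently, each with probability at least $2^{-36\binom p2}$.
\end{proof}

Let $a_m$ and $b_m$ be the numbers of $P_4$-free and of $P_3$-free graphs on $[m]$, respectively. Both sequences are nondecreasing. In a $P_4$-free graph on $m$ vertices, call a vertex \emph{good} if it is a leaf of a star component with at least $2$ and at most $m^{0.1}$ leaves.

\begin{lemma}\label{lem:count}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
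\item $a_m\le(5m)^m$, $a_m=m^{m+o(m)}$ and $b_m=m^{m/2+o(m)}$.
\item For $\eps>0$, at most $5^m m^{(1-\eps/10)m}$ of the $P_4$-free graphs on $[m]$ have more than $\eps m$ vertices that are not good.
\item For $u\ge1$, the number of $P_4$-free graphs on $[m]$ with at most $u$ components of order at least $3$ is at most
\[
 b_m(m+1)^{3u}\bigl(1+2u/\sqrt m\bigr)^m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a star component \emph{large} if it has more than $m^{0.1}$ leaves. Choose a root in every component, taking a centre in each star. Give each vertex one of five labels: root of a triangle, root of a large star, other root, leaf of a large star, or other nonroot. The graph is determined by the labels and by the root of each nonroot.

Suppose that the labels show $s$ roots and $t$ leaves of large stars. There are at most $m^{0.9}$ large stars, so at most $m^{m-s-t/10}$ graphs have these labels. This gives $a_m\le(5m)^m$. At most $3s+t$ vertices are not good, and $s+t/10\ge(3s+t)/10$. This proves (ii). For a lower bound on $a_m$, fix $k=\lceil m/\ln m\rceil$ vertices and join each other vertex to one of them. We get $a_m\ge k^{m-k}=m^{m-o(m)}$.

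The graphs counted by $b_m$ are matchings together with isolated vertices, so $b_m=b_{m-1}+(m-1)b_{m-2}$. Induction gives the classical bounds $\sqrt m\le b_m/b_{m-1}\le\sqrt m+1$ of \cite{CHM}, which complete (i). Since $m!/(m-j)!\ge(m!)^{j/m}\ge(m/e)^j$, they also give
\[
 b_{m-j}\le b_m(2/\sqrt m)^j\qquad(0\le j\le m).
\]

For (iii), choose the triangles and the centres of the stars with at least two leaves. There are at most $(m+1)^{3u}$ choices. If these stars have $j$ leaves in total, the leaves can be chosen and attached in at most $\binom mj u^j$ ways. The remaining vertices span one of at most $b_{m-j}$ graphs. Summing over $j$ proves (iii).
\end{proof}

To find stars of a prescribed size, we use the standard description of component counts by conditioned Poisson variables; see \cite{AT}.

\begin{lemma}\label{lem:stars}
Let $w=(1+o(1))\log_2m$ be an integer. A uniformly random $P_4$-free graph on $[m]$ whp has at least $\sqrt m$ star components with exactly $w$ leaves.
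\end{lemma}

\begin{proof}
Let $c_j$ be the number of connected $P_4$-free graphs on $[j]$. Then $c_1=c_2=1$, $c_3=4$, and $c_j=j$ for $j\ge4$. If $\sum_j jz_j=m$, the number of $P_4$-free graphs on $[m]$ with $z_j$ components of order $j$ for every $j$ is
\[
 m!\prod_j\frac{(c_j/j!)^{z_j}}{z_j!}.
\]
Thus, for any $x>0$, the component counts are distributed as independent Poisson variables $X_j$ with means $\mu_j=c_jx^j/j!$, conditioned on the event $E=\{\sum_j jX_j=m\}$.

Put $Y=\sum_{j\ge2}jX_j$. As $x\to\infty$,
\[
 \mathbb E Y=(x^2+x)e^x+O(x^3),\qquad \operatorname{Var}Y=O(x^3e^x).
\]
Choose $x$ so that $\mathbb EY=m-m^{2/3}$. Then $x=(1+o(1))\ln m$ and $\operatorname{Var}Y=O(m\ln m)$. By Chebyshev's inequality, $0\le m-Y\le2m^{2/3}$ with probability at least $1/2$. For every integer $0\le d\le2m^{2/3}$ we have $\Prob(X_1=d)\ge e^{-x}m^{-d}$. Hence $\Prob(E)\ge\exp(-m^{0.7})$ for large $m$.

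Stirling's formula gives
\[
 \mu_{w+1}=\frac{x^{w+1}}{w!}=m^{\kappa+o(1)},\qquad
 \kappa=\frac{1+\ln\ln2}{\ln2}=0.913\ldots.
\]
By the Chernoff bound, $\Prob(X_{w+1}<\sqrt m)\le\exp(-\mu_{w+1}/8)\le\exp(-m^{0.9})$. Dividing by $\Prob(E)$ proves the lemma.
\end{proof}

Call an ordered partition $\calP=(V_1,\ldots,V_p)$ of $[n]$ \emph{near-balanced} if $\bigl||V_i|-n/p\bigr|\le n^{2/3}$ for every $i$. A graph $G$ on $[n]$ is \emph{$\calP$-standard} if $G[V_1]$ is $P_4$-free and the other graphs $G[V_i]$ are $P_3$-free. Put
\[
 N(\calP)=a_{|V_1|}\prod_{i\ge2}b_{|V_i|},\qquad
 \cross(\calP)=\sum_{i<j}|V_i||V_j|,\qquad
 S_n=\sum_{\calP}N(\calP)\,2^{\cross(\calP)},
\]
where the last sum is over the near-balanced partitions. So $S_n$ counts the pairs $(\calP,G)$ with $\calP$ near-balanced and $G$ being $\calP$-standard. Let $t_p(n)$ be the maximum of $\cross(\calP)$, which is attained when the part sizes differ by at most one. Lemma~\ref{lem:count}(i) gives
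\begin{equation}\label{eq:lower}
 S_n\ge2^{t_p(n)}\,n^{(p+1)n/(2p)-o(n)}.
\end{equation}

Let $G(\calP)$ be a uniformly random $\calP$-standard graph. Its graphs on the parts are uniform and independent, and each cross pair is an edge with probability $1/2$, independently of everything else. All estimates for $G(\calP)$ below are uniform over near-balanced $\calP$.

For vertices $x,y$ of a graph, possibly equal, write $x\approx y$ if their common neighbourhood contains three vertex-disjoint copies of $K_{2p-2}$. This relation is expressed by a first-order formula.

\begin{lemma}\label{lem:define}
Let $\calP$ be near-balanced. Whp, for all vertices $x,y$ of $G(\calP)$, we have $x\approx y$ if and only if $x$ and $y$ lie in the same part.
\end{lemma}

\begin{proof}
First let $x\in V_i$ and $y\in V_j$ with $i\ne j$, and let $C$ be their common neighbourhood. Delete one vertex from each nonempty set among $C\cap V_i$ and $C\cap V_j$. For $k\in\{i,j\}$, what remains of $C\cap V_k$ is independent if $k=1$ and empty if $k\ge2$. A clique has at most three vertices in $V_1$ and at most two in each other part. After the deletion, both bounds for $V_i$ and $V_j$ drop by two. So the rest of $C$ has no clique with more than $3+2(p-1)-4=2p-3$ vertices. Every $K_{2p-2}$ in $C$ therefore uses a deleted vertex, and $x\not\approx y$.

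For the converse, observe that whp each part contains $\Omega(n^{0.9})$ disjoint edges. For $V_1$ this follows from Lemma~\ref{lem:count}(i) and (ii). For the other parts it holds because only $2^m m^{m/4}=o(b_m)$ matchings on $[m]$ can have at most $m/4$ edges. Fix graphs on the parts with this property, and let $x,y\in V_i$. Form $\Omega(n^{0.9})$ disjoint sets, each consisting of the ends of one edge from every part other than $V_i$. These sets are, independently and with probability bounded away from zero, cliques in the common neighbourhood of $x$ and $y$. Hence $\Prob(x\not\approx y)\le\exp(-\Omega(n^{0.9}))$, and a union bound finishes the proof.
\end{proof}

\section{Proof of main results}

We begin by bounding the number of exceptions to Theorem~\ref{thm:structure} in terms of $S_n$.

\begin{theorem}\label{thm:count}
The number of graphs in $\Forb_n(H)$ that are not $\calP$-standard for any near-balanced partition $\calP$ is $o(S_n)$.
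\end{theorem}

\begin{proof}
By \eqref{eq:first}, the graph $M$ contains a member of $\calM(H)$. So the graphs $G[U_i]$ in Theorem~\ref{thm:BBS} are $M$-free. If $G[U_i]$ contains a $P_4$, move its four vertices to $Z$; the rest of $G[U_i]$ is then $P_3$-free. Put $h=h_0+4p$. Almost every $H$-free graph $G$ thus has a partition $Z,U_1,\ldots,U_p$ with $|Z|\le h$ and with every $G[U_i]$ being $P_4$-free. Call such a graph \emph{decomposable}.

It suffices to prove that $o(S_n)$ decomposable $H$-free graphs are exceptions. Indeed, this gives $(1-o(1))|\Forb_n(H)|\le(1+o(1))S_n$, so the number of $H$-free graphs that are not decomposable is $o(S_n)$ as well.

Put $\gamma=1/(1024p)$, and fix $0<\delta<1/(100p)$ so small that
\begin{equation}\label{eq:delta}
 (e/\delta)^{\delta h}\le e^{\gamma/2}.
\end{equation}

Let $u_i$ be the number of components of $G[U_i]$ of order at least $3$. Each such component contains a $P_3$. Number the parts so that $u_1\ge\cdots\ge u_p$. A \emph{skeleton} consists of the partition, the graphs $G[U_i]$, and all edges that meet $Z$. There are $2^{O(n)}$ choices for the partition and the edges meeting $Z$. By Lemma~\ref{lem:count}(i), there are $\exp(O(n\ln n))$ skeletons.

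A skeleton is completed to a graph by choosing the edges between different sets $U_i$. There are at most $2^{t_p(n)}$ completions, and in a uniformly random completion these edges are independent. We discard four classes of skeletons in turn. Each class has $o(S_n)$ $H$-free completions in total.

\begin{enumerate}[label=(\arabic*)]
\item Discard the skeletons with $\bigl||U_i|-n/p\bigr|>n^{2/3}/2$ for some $i$. Writing $n'=n-|Z|$, for these we have
\[
 \sum_{i<j}|U_i||U_j|
 =\frac{p-1}{2p}(n')^2-\frac12\sum_i\Bigl(|U_i|-\frac{n'}p\Bigr)^2
 \le t_p(n)-\Omega(n^{4/3}).
\]
So they have $o(2^{t_p(n)})$ completions altogether.

\item Discard the skeletons with $u_1u_2>n\ln^2n$. Here $U_1$ contains $\lfloor u_1/2\rfloor$ disjoint copies of $P_3\sqcup P_3$, the set $U_2$ contains $u_2$ disjoint copies of $P_3$, and every other part contains at least $\lfloor u_1/2\rfloor$ disjoint pairs. Apply Lemma~\ref{lem:packing} with $a=\lfloor u_1/2\rfloor$ and $b=\min\{u_2,a\}$. By \eqref{eq:second}, the proportion of $H$-free completions is at most $\exp(-\Omega(n\ln^2n))$. This outweighs the number of skeletons.

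\item Discard the skeletons in which more than $\delta|U_1|/2$ vertices of $G[U_1]$ are not good. After (2), we have $u_i\le\sqrt n\ln n$ for $i\ge2$. By Lemma~\ref{lem:count}(i) and (iii), each such $G[U_i]$ can be chosen in at most $n^{n/(2p)+o(n)}$ ways. By Lemma~\ref{lem:count}(ii), the discarded skeletons have at most
\[
 2^{t_p(n)}\,n^{(1-\delta/20)n/p+(p-1)n/(2p)+o(n)}
\]
completions. This is $o(S_n)$ by \eqref{eq:lower}.
\end{enumerate}

In each remaining skeleton, $G[U_1]$ has $\Omega(n)$ good vertices. Together with (2), this gives
\begin{equation}\label{eq:u}
 u_1=\Omega(n^{0.9}),\qquad u_i\le n^{0.2}\quad(i\ge2).
\end{equation}
Moreover, $G[U_1]$ has the following property.
\begin{itemize}
\item[$(*)$] If a vertex $z\notin U_1$ has at least $\delta n$ neighbours in $U_1$, then there are $\Omega(n^{0.9})$ disjoint $6$-sets $A\subseteq U_1$ such that $A\cup\{z\}$ spans a copy of $M$.
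\end{itemize}
To see this, note that $z$ has at least $\delta n/2$ good neighbours, and they lie in at least $\delta n^{0.9}/2$ different stars. In each of these stars take a $P_3$ with an end adjacent to $z$. Then group the paths in pairs.

\begin{enumerate}[label=(\arabic*),start=4]
\item Discard the skeletons in which some $z\in Z$ has at least $\delta n$ neighbours in every $U_i$. Apply Lemma~\ref{lem:packing} to the $6$-sets from $(*)$ and to disjoint pairs of neighbours of $z$ in $U_2,\ldots,U_p$. By \eqref{eq:first}, the proportion of $H$-free completions is at most $\exp(-\Omega(n^{1.8}))$.
\end{enumerate}

Consider a graph $G$ with a skeleton that has not been discarded. Add each $z\in Z$ to a part $U_i$ in which it has fewer than $\delta n$ neighbours. We obtain a near-balanced partition $\calP=(V_1,\ldots,V_p)$ with $U_i=V_i\setminus Z$. Let $F=G[V_1]\sqcup\cdots\sqcup G[V_p]$.

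Now fix a near-balanced $\calP$. Call a pair $(F,Z)$ \emph{bad} if it arises in this way and $F$ is not $\calP$-standard. Let $\rho(F)$ be the probability of obtaining an $H$-free graph when every cross pair of $\calP$, including those meeting $Z$, is added to $F$ independently with probability $1/2$. It remains to prove that
\begin{equation}\label{eq:goal}
 \sum_{(F,Z)\text{ bad}}\rho(F)=o(N(\calP))
\end{equation}
uniformly in $\calP$. Multiplying by $2^{\cross(\calP)}$ and summing over $\calP$ then gives the theorem.

By \eqref{eq:u} and Lemma~\ref{lem:count}(iii), for given $Z$ and $i\ge2$ there are at most $b_{|V_i|}\exp(O(n^{0.7}))$ choices for $F[U_i]$. A vertex of $Z\cap V_i$ has at most $(e/\delta)^{\delta n}$ possible neighbourhoods in $U_i$. There are $n^{O(1)}$ choices for $Z$ and $F[Z]$. By \eqref{eq:delta}, the number of bad pairs is at most
\begin{equation}\label{eq:badpairs}
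 N(\calP)\exp(\gamma n/2+o(n)).
\end{equation}
We also use a consequence of Hoeffding's inequality. A fixed set of at most four vertices in one part has at least $|V_j|/32$ common neighbours in every other part $V_j$, except with probability at most $pe^{-\gamma n}$. We divide the bad pairs into three types.

\smallskip
\emph{Type 1: $F[V_1]$ contains a $P_4$.} Fix such a path and expose the cross pairs that meet it. Suppose that its vertices have at least $|V_j|/32$ common neighbours in each $V_j$ with $j\ge2$. By \eqref{eq:u}, there are $\Omega(n^{0.9})$ disjoint copies of $P_3$ in $V_1$ that avoid the path. Apply Lemma~\ref{lem:packing} to these copies and to disjoint pairs of common neighbours. By \eqref{eq:first},
\[
 \rho(F)\le pe^{-\gamma n}+\exp(-\Omega(n^{1.8})).
\]

\emph{Type 2: for some $i\ge2$, a vertex $z\in Z\cap V_i$ has degree at least $\sqrt n$ in $F$.} Expose the cross pairs at $z$, and suppose that $z$ has at least $|V_j|/32$ neighbours in every $V_j$ with $j\ne i$. Then $z$ has at least $\delta n$ neighbours in $U_1$. Apply Lemma~\ref{lem:packing} to the $6$-sets from $(*)$ and to disjoint pairs of neighbours of $z$ in $V_2,\ldots,V_p$, with $b=\lfloor\sqrt n/2\rfloor$. By \eqref{eq:first},
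\[
 \rho(F)\le pe^{-\gamma n}+\exp(-\Omega(n^{1.4})).
\]
By \eqref{eq:badpairs}, the first two types contribute $o(N(\calP))$ to \eqref{eq:goal}.

\smallskip
\emph{Type 3: all other bad pairs.} Now $F[V_1]$ is $P_4$-free, so it can be chosen in at most $a_{|V_1|}$ ways. The edges of $F$ at $Z\setminus V_1$ can be chosen in $n^{O(\sqrt n)}$ ways. Hence there are at most $N(\calP)\exp(O(n^{0.7}))$ pairs of this type. Since $F$ is not $\calP$-standard, some $F[V_i]$ with $i\ge2$ contains a $P_3$. Apply Lemma~\ref{lem:packing} with $b=1$ to this path, to $\Omega(n^{0.9})$ disjoint copies of $P_3\sqcup P_3$ in $V_1$, and to disjoint pairs in the other parts. By \eqref{eq:second}, we have $\rho(F)\le\exp(-\Omega(n^{0.9}))$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The converse statement is Lemma~\ref{lem:scheme}. By Lemma~\ref{lem:define}, in all but $o(S_n)$ of the pairs $(\calP,G)$ counted by $S_n$, the parts of $\calP$ are the classes of the relation $\approx$ in $G$. A graph belongs to at most $p!$ such pairs. Therefore
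\begin{equation}\label{eq:forb}
 |\Forb_n(H)|\ge(1-o(1))S_n/p!,
\end{equation}
and the result follows from Theorem~\ref{thm:count}.
\end{proof}

Theorem~\ref{thm:count} and \eqref{eq:forb} also show that every set $\mathcal B$ of graphs on $[n]$ satisfies
\begin{equation}\label{eq:transfer}
 \Prob\bigl(G_n(H)\in\mathcal B\bigr)
 \le p!\max_{\calP}\Prob\bigl(G(\calP)\in\mathcal B\bigr)+o(1),
\end{equation}
where $\calP$ ranges over the near-balanced partitions. So, along any sequence of values of $n$, a property that holds whp in $G(\calP)$, uniformly in $\calP$, also holds whp in $G_n(H)$.

For vertices $c$ and $y$ of a graph, put
\[
 L(c)=\{x: x\approx c\text{ and $x$ is adjacent to $c$}\},\qquad
 \tr_c(y)=\{x\in L(c):\text{$x$ is adjacent to $y$}\}.
\]
Membership in both sets is expressed by first-order formulas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ state that there are vertices $c\not\approx d$ with the following two properties.
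\begin{enumerate}[label=(\alph*)]
\item For every $y\approx d$ and every $x\in L(c)$, there is a vertex $y'\approx d$ with $\tr_c(y')=\tr_c(y)\mathbin\triangle\{x\}$.
\item There are at least two vertices $y\approx d$ such that $\tr_c(y')\ne\tr_c(y)$ for all $y'\approx d$ other than $y$.
\end{enumerate}
This is a first-order sentence.

Work in $G(\calP)$, and expose the graphs on the parts first. Fix a vertex $c$ and a part $V_j$ not containing it. Put $m=|V_j|$, and let $\ell$ be the number of neighbours of $c$ in its own part. The vertices of $V_j$ are joined to independent uniformly random subsets of these $\ell$ neighbours. We view this as throwing $m$ balls into $2^\ell$ bins. Call $(c,j)$ \emph{successful} if no bin is empty and at least two bins contain exactly one ball.

A nonempty family of subsets of a finite set that is closed under adding and removing single elements contains all subsets. So, whenever the conclusion of Lemma~\ref{lem:define} holds, $\varphi$ is true if and only if some pair $(c,j)$ is successful. By \eqref{eq:transfer}, it suffices to estimate the probability of the latter event. Write $w=w(n)$, $\theta=\theta(n)$ and $B=2^w$. By \eqref{eq:theta},
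\[
 B=n^{1-o(1)},\qquad m/B=(\theta+o(1))\ln n.
\]

\emph{Case 1: $1.6\le\theta\le1.9$.} A pair with $\ell=0$ is not successful. If $1\le\ell\le w$, the probability that some two balls are each alone in their bins is at most
\[
 m^2(1-2^{1-\ell})^{m-2}\le m^2e^{-2(m-2)/B}\le n^{-1.2+o(1)}.
\]
If $\ell>w$, look only at $w+1$ of the $\ell$ neighbours. Success then requires that $m$ balls occupy all of $2B$ bins. Let $q$ be the probability of this event. Throw instead a Poisson number of balls with mean $m'=m+m^{2/3}$. The bins are then occupied independently, and at least $m$ balls are thrown with probability at least $1/2$. Hence
\[
 q/2\le\bigl(1-e^{-m'/(2B)}\bigr)^{2B}
 \le\exp\bigl(-2Be^{-m'/(2B)}\bigr)
 \le\exp\bigl(-n^{0.05-o(1)}\bigr).
\]
There are fewer than $pn$ pairs $(c,j)$, so whp none is successful.

\smallskip
\emph{Case 2: $1.1\le\theta\le1.2$.} By Lemma~\ref{lem:stars}, whp the graph on $V_1$ has $\Omega(\sqrt n)$ star components with exactly $w$ leaves. Fix such a graph. Let $c$ be the centre of one of these stars, and take $j=2$. Two given bins each receive exactly one ball with probability
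\[
 m(m-1)B^{-2}(1-2/B)^{m-2}=n^{-2\theta+o(1)}.
\]
Given this, the other $m-2$ balls fall independently and uniformly into the other $B-2$ bins. The probability that one of those bins receives at most one ball is at most $Bn^{-\theta+o(1)}=o(1)$.

For each pair of bins, consider the event that both receive exactly one ball and all other bins receive at least two. These events are disjoint, and each implies success. Thus $(c,2)$ is successful with probability at least
\[
 \binom B2n^{-2\theta+o(1)}\ge n^{-0.4-o(1)}.
\]
Different stars have disjoint sets of leaves, so the $\Omega(\sqrt n)$ trials are independent. Whp one of them succeeds.
\end{proof}

For the last proof we use Trakhtenbrot's theorem \cite{Trakhtenbrot} in its form for graphs: no algorithm decides whether a given first-order sentence is true in some finite nonempty simple graph (see \cite{EF}).

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
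For vertices $c,c',d$ of a graph, define a graph $\Gamma(c,c',d)$ on the vertex set $\tr_c(d)$. Two distinct vertices are joined in it if some $y\approx d$ is adjacent to both of them and to all of $L(c')$. From a sentence $\psi$ we can compute a sentence $\psi^*$ stating that some $\Gamma(c,c',d)$ is nonempty and satisfies $\psi$. If $\psi$ holds in no finite nonempty graph, then $\psi^*$ holds in no finite graph. By Trakhtenbrot's theorem and \eqref{eq:transfer}, it suffices to show that otherwise $\psi^*$ holds whp in $G(\calP)$.

Let $\Gamma_0$ satisfy $\psi$ and have $s\ge1$ vertices and $t$ edges. By Lemma~\ref{lem:define}, we may read $\approx$ as lying in the same part. Put $w=\lfloor\log_2n\rfloor$ and $m=|V_2|$. By Lemma~\ref{lem:stars}, whp the graph on $V_1$ has $\Omega(\sqrt n)$ star components with $w$ leaves. Fix one of them, with centre $c$, and expose the cross pairs between $L(c)$ and $V_2$.

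The number of $d\in V_2$ with $|\tr_c(d)|=s$ is binomial with mean $m\binom ws2^{-w}\to\infty$, so whp such a vertex $d$ exists. The Chernoff bound and a union bound show that whp the following also holds. For every $s$-set $D\subseteq L(c)$ and every $A\subseteq D$, at least $m/2^{s+1}$ vertices of $V_2$ have neighbourhood exactly $A$ in $D$. Fix such an outcome, put $D=\tr_c(d)$, and identify $V(\Gamma_0)$ with $D$.

For the centre $c'$ of any other star with $w$ leaves, let $T(c')$ be the set of vertices of $V_2$ adjacent to all of $L(c')$. These sets are independent, and each contains every vertex of $V_2$ independently with probability $q=2^{-w}=\Theta(1/n)$. With probability at least
\[
 (m/2^{s+1})^t\,q^t(1-q)^m=\Omega(1),
\]
the set $T(c')$ consists of exactly $t$ vertices, whose neighbourhoods in $D$ are the $t$ edges of $\Gamma_0$. In that case $\Gamma(c,c',d)=\Gamma_0$. There are $\Omega(\sqrt n)$ choices of $c'$, so whp this happens for one of them.
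\end{proof}

\section*{Statement of AI use}
This paper was produced by an AI system, Claude, starting from \cite{Xu}. It has not been refereed. Apart from standard probabilistic inequalities, the proofs assume only Theorem~\ref{thm:BBS} and Trakhtenbrot's theorem.

\begin{thebibliography}{99}
\bibitem{AT} R. Arratia and S. Tavar\'e, Independent process approximations for random combinatorial structures, \emph{Adv. Math.} 104 (1994), 90--154.

\bibitem{BBS09} J. Balogh, B. Bollob\'as and M. Simonovits, The typical structure of graphs without given excluded subgraphs, \emph{Random Structures Algorithms} 34 (2009), 305--318.

\bibitem{BBS11} J. Balogh, B. Bollob\'as and M. Simonovits, The fine structure of octahedron-free graphs, \emph{J. Combin. Theory Ser. B} 101 (2011), 67--84.

\bibitem{CHM} S. Chowla, I. N. Herstein and W. K. Moore, On recursions connected with symmetric groups I, \emph{Canad. J. Math.} 3 (1951), 328--334.

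\bibitem{EF} H.-D. Ebbinghaus and J. Flum, \emph{Finite Model Theory}, 2nd ed., Springer, 1999.

\bibitem{EKR} P. Erd\H{o}s, D. J. Kleitman and B. L. Rothschild, Asymptotic enumeration of $K_n$-free graphs, in: \emph{Colloquio Internazionale sulle Teorie Combinatorie} (Rome, 1973), Tomo II, Accad. Naz. Lincei, 1976, 19--27.

\bibitem{Fagin} R. Fagin, Probabilities on finite models, \emph{J. Symbolic Logic} 41 (1976), 50--58.

\bibitem{GKLT} Yu. V. Glebskii, D. I. Kogan, M. I. Liogon'kii and V. A. Talanov, Range and degree of realizability of formulas in the restricted predicate calculus, \emph{Cybernetics} 5 (1969), 142--154.

\bibitem{HPS} C. Hundack, H. J. Pr\"omel and A. Steger, Extremal graph problems for graphs with a color-critical vertex, \emph{Combin. Probab. Comput.} 2 (1993), 465--477.

\bibitem{KPR} Ph. G. Kolaitis, H. J. Pr\"omel and B. L. Rothschild, $K_{l+1}$-free graphs: asymptotic structure and a 0--1 law, \emph{Trans. Amer. Math. Soc.} 303 (1987), 637--671.

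\bibitem{Koponen} V. Koponen, A limit law of almost $l$-partite graphs, \emph{J. Symbolic Logic} 78 (2013), 911--936.

\bibitem{MN} T. M\"uller and M. Noy, The first order convergence law fails for random perfect graphs, \emph{Random Structures Algorithms} 53 (2018), 717--727.

\bibitem{PS} H. J. Pr\"omel and A. Steger, The asymptotic number of graphs not containing a fixed color-critical subgraph, \emph{Combinatorica} 12 (1992), 463--473.

\bibitem{SS} S. Shelah and J. Spencer, Zero-one laws for sparse random graphs, \emph{J. Amer. Math. Soc.} 1 (1988), 97--115.

\bibitem{Trakhtenbrot} B. A. Trakhtenbrot, The impossibility of an algorithm for the decision problem for finite domains, \emph{Dokl. Akad. Nauk SSSR} 70 (1950), 569--572.

\bibitem{Xu} C. Xu, Approximating Tur\'an numbers by balanced product graphs, arXiv:2611.40283, 2026.
\end{thebibliography}

\end{document}
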